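# Completeness of Relational Separation Logic for Higher-Order Concurrent Programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** ReLoC, the logical relation built on Iris, is a sound method for proving contextual refinement of concurrent ML programs. We prove that it is complete once the implementation is enclosed in a fixed, semantically invisible wrapper. The language has higher-order store, fine-grained concurrency, impredicative polymorphism, abstract types and recursive types. The one hypothesis is that the module's interface type does not mention `ref`. If it also has no recursive types, every contextual refinement is a composite of two ReLoC refinements. We show that one ReLoC refinement is not enough, and that the hypothesis on `ref` cannot be dropped. The proof also gives a fully abstract trace semantics.

## 1. Introduction

A module e₁ *contextually refines* e₂ if no well-typed client can observe a behaviour of e₁ that e₂ lacks. Unlike linearizability, this notion needs no sequential specification. It applies to modules that take callbacks, return closures, hide their representation types or call their clients from background threads. The standard tool for proving it is a step-indexed logical relation expressed in separation logic [6, 18, 19]. We ask whether every true contextual refinement can be proved this way.

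### Previous results

Abadi and Lamport [1] showed that history and prophecy variables make refinement mappings complete for a broad class of state machines. Filipović et al. [4] related linearizability to contextual refinement for first-order objects.

For Iris, Hostert et al. [7] proved completeness for whole programs. Zhang, Gregersen and Tassarotti [20] then proved a completeness theorem for libraries: every linearizable object, wrapped in prophecy code, has a logically atomic specification. Their objects answer requests according to a sequential specification, and do not interact with clients through callbacks or returned functions. Their theorem about refinement assumes that a ReLoC proof is already given.

For sequential languages, logical relations can be made complete by building quantification over evaluation contexts into their definition, as in [3]. ReLoC has no such closure. To our knowledge, no completeness theorem for contextual refinement of higher-order modules was known for it or for its concurrent predecessor [19].

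Fully abstract trace semantics are known for concurrent objects [9] and for sequential languages with references [12] and polymorphism [8]. Murawski and Tzevelekos [15] extend linearizability to higher-order libraries. Quémerais et al. [16] treat a monomorphic concurrent language without higher-order store. They also exclude `ref` from interfaces, and they obtain completeness when functions return first-order values. These results concern semantic models, not provability in a program logic.

### New results

Write e ≲log e′ : τ if ReLoC's refinement judgment is provable without assumptions. A *source program* is closed, well typed, and free of locations and ghost code. A type is *ref-free* if `ref` does not occur in it. A program of ref-free type may use references of any type internally, and may export them behind closures or abstract types.

**Theorem 1 (Completeness).** For every closed ref-free type τ there is a program context W_τ, depending only on τ, such that the following are equivalent for all source programs e₁, e₂ : τ.

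1. e₁ ≲ctx e₂ : τ.
2. Tr(e₁) ⊆ Tr(e₂), where Tr is the trace semantics of §3.
3. W_τ[e₁] ≲log e₂ : τ.

Moreover, W_τ[e] is contextually equivalent to e for every source program e : τ.

**Theorem 2 (Two steps suffice).** Suppose τ contains neither `ref` nor μ. For source programs e₁, e₂ : τ,

> e₁ ≲ctx e₂ : τ if and only if e₁ ≲log e ≲log e₂ : τ for some program e.

**Theorem 3 (Limits).**

(a) At type unit → int there are source programs with e₁ ≲ctx e₂ but not e₁ ≲log e₂. Hence the wrapper cannot be omitted, and ≲log is not transitive.

(b) At type ref bool × ref bool there are source programs with e₁ ≲ctx e₂ that no finite chain of ≲log steps connects. No wrapper satisfies Theorem 1 at this type.

Linearizable objects are the first-order case of Theorem 1. If A and B are first-order data types, the traces at A → B are call/return histories. A linearizable history is a trace of the lock-protected sequential implementation: run each critical section at its linearization point. So every such object, once wrapped, has a ReLoC proof against its coarse-grained version.

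We use the existing logic unchanged, working from the definition of its refinement judgment. As usual, completeness is relative to the ambient classical mathematics. The proofs are not mechanized.

### Method and credit

The wrapper turns each interaction across the module boundary into a first-order event and resolves a prophecy with it. The proof reads the future trace from the prophecy, chooses a run of e₂ with that trace, and replays the run in ghost state. The chosen run is symbolic. The main work is to replay it against a client whose functions and types are known only through arbitrary Iris relations.

Prophesying a trace and keeping its longest valid prefix comes from [20]. Shadowing an execution inside an invariant comes from [7], and storing specification threads in an invariant from [19]. Our moves follow operational game semantics [8, 12, 13]. The wrapper resembles higher-order contracts [5] with sealing [14].

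## 2. Setting

### Language

We use the call-by-value language of [6, §2], with types

```
τ ::= α | unit | bool | int | τ×τ | τ+τ | τ→τ | ∀α.τ | ∃α.τ | μα.τ | ref τ
```

It has recursive functions, `fork` and compare-and-set (CAS). Terms carry no type annotations, so type abstraction and application are written Λ.e and e⟨⟩. Comparisons and CAS are typed only at unit, bool, int and reference types. Allocation may return any unused location. Run-time values are closed.

There are two ghost instructions [11]. The instruction `newproph` returns any unused prophecy identifier, and `resolve π to v` returns (). Programs other than source programs need not be syntactically typed.

Write e⇓ if some execution of e from the empty heap takes the main thread to a value. Then e₁ ≲ctx e₂ : τ means that C[e₁]⇓ implies C[e₂]⇓ for every well-typed source context C with a hole of type τ. For closed programs it does not matter whether the hole may lie under binders, since the thunk λ_.[·] can be bound outermost.

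### Logic

The assertion j ⤇ e owns thread j of a ghost copy of the right-hand program, and ℓ ↦ₛ v owns a cell of its heap. The persistent assertion specCtx is an invariant saying that the ghost configuration is reachable from a fixed initial one. Let Δ map type variables to persistent relations on values. Following [6, §7], the judgment e₁ ≲_Δ e₂ : τ is

```
∀j K. specCtx −∗ j ⤇ K[e₂] −∗ wp e₁ {v₁. ∃v₂. j ⤇ K[v₂] ∗ ⟦τ⟧_Δ(v₁,v₂)}
```

where K ranges over evaluation contexts. The relation ⟦τ⟧_Δ is equality of constants at base types, is componentwise at × and +, and is Δ(α) at α. The other cases of ⟦τ⟧_Δ(v₁,v₂) are:

```
σ→σ′ :  □ ∀x₁ x₂. ⟦σ⟧_Δ(x₁,x₂) −∗ v₁ x₁ ≲_Δ v₂ x₂ : σ′
∀α.σ :  □ ∀R. v₁⟨⟩ ≲_{Δ,α↦R} v₂⟨⟩ : σ
∃α.σ :  ∃R w₁ w₂. v₁ = pack w₁ ∗ v₂ = pack w₂ ∗ ⟦σ⟧_{Δ,α↦R}(w₁,w₂)
μα.σ :  ∃w₁ w₂. v₁ = fold w₁ ∗ v₂ = fold w₂ ∗ ▷⟦σ[μα.σ/α]⟧_Δ(w₁,w₂)
ref σ:  v₁, v₂ are locations, governed by the invariant
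        ∃w₁ w₂. v₁ ↦ w₁ ∗ v₂ ↦ₛ w₂ ∗ ⟦σ⟧_Δ(w₁,w₂)
```

We use the standard rules of Iris [10] and the following facts from [6, 11].

- **(F1)** ≲log implies ≲ctx. Every source program e : τ satisfies e ≲log e : τ.
- **(F2)** ⟦τ⟧_Δ is persistent and non-expansive in Δ. It depends only on the free variables of τ and commutes with type substitution.
- **(F3)** Given specCtx, j ⤇ K[r] and ownership of any cell accessed by the reducible redex r, a ghost update executes r. Allocation yields some new cell, and `fork` yields a new ghost thread.
- **(F4)** On the left, `newproph` returns π with an exclusive, timeless resource proph(π,l), for some finite list l. The atomic instruction `resolve π to v` turns proph(π,l) into proph(π,l′) and proves l = v :: l′.

## 3. Traces

There are two players, the program P and its opponent O. Throughout, X denotes one player and Y the other. *Names* are prophecy identifiers, together with one extra name k₀.

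An *interface type* σ is a closed ref-free type that may contain *type names* m^O and m^P as extra base types. The superscript is the *owner*, the player who knows the representation. Function types and universal types are called *callable*.

A *signature* declares finitely many names, each of one of three kinds:

- a type name, with an owner;
- a value name, with an owner and an interface type;
- a call name, with the player who must answer it, an answer type, and a flag saying whether it is pending.

A name in a move is *new* if it is undeclared and distinct from the other new names of that move. The *X-patterns at σ* are defined inductively.

| Type σ | X-pattern at σ |
|---|---|
| unit, bool, int | a constant of that type |
| σ₁×σ₂ or σ₁+σ₂ | a pair or injection of patterns at the component types |
| μα.σ′ | fold p, with p at σ′[σ/α] |
| ∃α.σ′ | pack(m,p), with m a new type name of X and p at σ′[m^X/α] |
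| callable, or m^X | a new value name, declared with owner X and type σ |
| m^Y | a value name already declared with owner Y and type m^Y |

Player X has three kinds of *legal move*. Each adds its new names to the signature.

- **call(k,n,p).** Here Y owns n : σ₁→σ₂, and p is an X-pattern at σ₁. The new name k awaits Y's answer at σ₂.
- **inst(k,n,m).** Here Y owns n : ∀α.σ, and m is a new type name of X. The new name k awaits Y's answer at σ[m^X/α].
- **ret(k,p).** Here k awaits X's answer at σ, and p is an X-pattern at σ. Afterwards k is no longer pending.

A *play* is a finite sequence of legal moves, starting from the signature in which k₀ awaits P's answer at τ. The players need not alternate. A play determines its final signature.

An *open term* is a term without ghost code or free variables that may contain locations and O's value names. These names count as values. Let γ map P's value names to open values. Then pγ denotes the open value obtained from p by applying γ and erasing type names.

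A *configuration* S consists of a signature, such a map γ, a heap h of open values, and a finite family of threads. There is one thread indexed by each call name awaiting P's answer, and there may be further anonymous threads. For each k awaiting O's answer, exactly one thread is *blocked* and has the form K[k].

An *internal step* is an ordinary reduction of one thread, with `fork` creating an anonymous thread. Legal moves act as follows.

| Move | Effect |
|---|---|
| O: call(k,n,p) | add thread k with term γ(n)(pγ) |
| O: inst(k,n,m) | add thread k with term γ(n)⟨⟩ |
| O: ret(k,p) | replace K[k] by K[pγ] |
| P: call(k,n,p) | replace a thread K[n V] by K[k], provided V = pγ′ |
| P: inst(k,n,m) | replace a thread K[n⟨⟩] by K[k] |
| P: ret(k,p) | remove thread k, provided it is a value V = pγ′ |

Here γ′ extends γ to the new value names of p, and replaces γ. Every legal O-move is enabled.

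The initial configuration of e : τ has an empty heap and the single thread k₀ with term e. We define Tr(e) as the set of plays it can perform, hiding internal steps.

Say that an open value V *fits* σ if V = pγ′ for some P-pattern p at σ and some γ′. The pattern is then unique up to the choice of new names.

**Lemma 4.** Every configuration reachable from a source program has the following properties.

(a) All its locations are in dom h. Each thread is a value, or is blocked, or is K[r] with r a reducible redex, or is *at a call* K[n V] or K[n⟨⟩]. In the last case O owns n, with a function type or a universal type respectively.

(b) If thread k is a value, it fits the answer type of k. In a call K[n V], the value V fits the domain type of n.

(c) Let ρ map O's value names to arbitrary closed values. If a thread is K[r] as in (a), then ρK is an evaluation context. In any heap extending ρh, the steps of ρr are exactly the ρ-images of the steps of r, with newly allocated locations chosen outside the larger heap.

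*Proof.* We maintain a store typing and a map δ from P's type names to closed types over O's type names. Treat O's type names as base types without comparison. Give an O-name declared at σ the type σδ, and likewise the marker k in a blocked thread. The invariant says:

- the heap and all threads are well typed;
- γ(n) : σδ when n is declared at σ;
- thread k has type σδ when its answer type is σ.

Internal steps preserve this by ordinary type preservation. For an O-pattern p at σ, induction on p gives pγ : σδ, with m^O as the witness in pack(m,p). So O-moves preserve the invariant. For inst(k,n,m), instantiate γ(n) at m^O.

O's value names have only callable types and types m^O. Canonical forms therefore hold at all other types, and a value of type m^O is a name declared at m^O. Induction on V now shows that V : σδ implies that V fits σ. At `pack`, we extend δ by sending the new type name to the witness in the typing derivation. The new values of γ′ then have the required types. For a P-move inst(k,n,m), let δ(m) be the type at which n⟨⟩ was typed. So P-moves preserve the invariant.

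Progress gives (a), and we have just shown (b). For (c), a reducible redex inspects only constructors, constants and locations, and substitution preserves these. In particular, compared values contain no names. ∎

## 4. Contextual refinement implies trace inclusion

**Lemma 5.** For each play t at τ there is a well-typed source context C_t such that, for every source program e : τ, C_t[e]⇓ if and only if t ∈ Tr(e).

*Proof.* The main thread of C_t runs a straight-line *script* with one clause per move of t.

**Construction.** Let σ° be σ with each m^O replaced by int and each m^P read as a type variable. Let `cell` abbreviate `ref None`. Let `await r` spin until r holds `Some x`, and then return x.

Represent O's value names of types m^O by distinct integers. Represent a callable O-name n by a *stub* with its own *mailbox* q_n:

```
at σ₁→σ₂:  λx. let r = cell in q_n ← Some (x,r);    await r
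at ∀α.σ:   Λ.  let r = cell in q_n ← Some (pack r); await r
```

The messages have types σ₁° × ref(option σ₂°) and ∃α. ref(option σ°), respectively. P's value names become variables of the script. An O-pattern p at σ then denotes a value p̂ : σ°, with int as every existential witness.

For a P-pattern p, let `case z of p ⇒ s` take z apart as p prescribes. It checks injections, constants and the integers representing O's names, and diverges on a mismatch. Otherwise it runs s, with the new value names bound as variables and the new type names bound by `unpack`.

The script for the empty play is (). If s is the script for the later moves, the clause for a move is:

```
O call(k,n,p):  let r_k = cell in fork {r_k ← Some (n p̂)}; s
O inst(k,n,m):  let r_k = cell in fork {r_k ← Some (n⟨⟩)}; s
O ret(k,p):     r_k ← Some p̂; s
P call(k,n,p):  let (z,r_k) = await q_n in q_n ← None; case z of p ⇒ s
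P inst(k,n,m):  unpack (await q_n) as r_k in q_n ← None; s
P ret(k,p):     case (await r_k) of p ⇒ s
```

An O-clause first allocates empty mailboxes for its new callable names. In the clause for P's inst, the unpacked type is m. Put

```
C_t = let r_k₀ = cell in fork {r_k₀ ← Some [·]}; script(t)
```

The script has type unit, and each name is in scope in all later clauses. So C_t is well typed.

**Correspondence.** The script *performs* an O-move at its fork or its write to r_k. It performs a P-move when the clause passes control to s. Let ρ send O's names to their integers and stubs. A state of C_t[e] *represents* a configuration S if S is reached by the moves performed so far and the following hold.

1. The heap consists of ρh, the mailboxes and the reply cells. The script's variable n has value ρ(γ(n)).
2. Apart from the script and finished threads, the threads are those of S. A term M appears as ρM, inside the frame `r_k ← Some [·]` if its index is k. There are two exceptions:
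   - A thread at a call may have entered the stub, and a blocked thread K[k] is waiting in the stub on r_k. In both cases its reply cell, once allocated, is empty.
   - A thread just answered by ret(k,p) may still be waiting in the stub, with r_k holding ρ(pγ).
3. If k awaits P's answer and r_k is nonempty, then thread k of S is a value V and r_k holds ρV.
4. A message in q_n, or one that the script is processing, belongs to a thread of S that is at a call of n. It carries that thread's reply cell and its argument, if any.

Suppose C_t[e]⇓. We follow the execution and maintain a represented configuration. Steps inside stubs, writes of results, and script steps that perform no move leave S unchanged. By Lemma 4(c), any other step of a non-script thread is an internal step of S. An O-clause acts as the corresponding O-move.

When a P-clause succeeds, item 3 or 4 supplies a thread of the required form. Its value V, if any, fits the expected type by Lemma 4(b). Matching ρV against p succeeds exactly when V = pγ′ for some γ′, and it binds each new value name n to ρ(γ′(n)). So S can make this move. Item 4 is preserved because a stub posts only once per call, and the script clears the mailbox after reading it. Since the script finishes, t ∈ Tr(e).

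Conversely, take a run of e with trace t. Copy its internal steps using Lemma 4(c), allocating auxiliary cells away from the locations used by the run. Keep a thread outside the stub until its P-move occurs. At each P-move, let the thread post its message or result, and then run the script's clause. At each O-move, run the clause, and after a ret let the answered thread leave the stub. The script finishes. ∎

This proves (1) ⇒ (2) in Theorem 1.

## 5. The wrapper

Fix injective encodings of interface types and moves as first-order values. Substitution on encoded types is computed by pure, terminating code. All definitions below have an implicit parameter π.

Let `new` be `newproph`, used only to generate names. Let `log a` be `resolve π to a; (); ()`, which is a resolution followed by two idle steps.

The recursive function send(X,σ,v) passes a value from X to Y. It returns a pattern together with the value that Y receives.

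```
send(X, base, c)        = (c, c)
send(X, σ₁×σ₂, (v₁,v₂)) = let (p₁,w₁) = send(X,σ₁,v₁) in
                          let (p₂,w₂) = send(X,σ₂,v₂) in ((p₁,p₂), (w₁,w₂))
send(X, σ₁+σ₂, inl v)   = let (p,w) = send(X,σ₁,v) in (inl p, inl w)
                          (and likewise for inr)
send(X, μα.σ, fold v)   = let (p,w) = send(X,σ[μα.σ/α],v) in (fold p, fold w)
send(X, ∃α.σ, pack v)   = let m = new in
                          let (p,w) = send(X,σ[m^X/α],v) in (pack(m,p), pack w)
send(X, m^Y, (n,v))     = (n, v)
send(X, σ, v)           = let n = new in (n, box(X,σ,n,v))
                          (for σ callable or σ = m^X)
```

The values box(…) and the evaluation contexts reply(…) are:

```
box(X, m^X, n, v)   = (n, v)
box(X, σ₁→σ₂, n, v) = λx. let (p,y) = send(Y,σ₁,x) in let k = new in
                          log call(k,n,p); reply(X,σ₂,k)[v y]
box(X, ∀α.σ, n, v)  = Λ.  let m = new in let k = new in
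                          log inst(k,n,m); reply(X,σ[m^Y/α],k)[v⟨⟩]

reply(X,σ,k)[·]     = let z = [·] in let (p,w) = send(X,σ,z) in
                      log ret(k,p); w
```

Finally,

```
W_τ[e] = let π = newproph in reply(P,τ,k₀)[e]
```

The wrapper never touches the heap. It η-expands functions and tags values of abstract type. The tags let the log distinguish abstract values that happen to have equal representations.

**Lemma 6.** For every source program e : τ, we have e ≲ctx W_τ[e] : τ.

*Proof.* Extend types by a constructor Tag θ, which is not a comparison type. Let δ map type names to closed extended types. For an interface type σ, define X's view σ_X by replacing each m^X with δ(m^X) and each m^Y with Tag δ(m^Y).

Define a typed relation e ◁ e′ : θ, relative to the usual environments and a store typing. Its rules include all the typing rules, read as congruence rules with the same term constructor on both sides. There are four more rules:

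```
(Tag)    v ◁ v′ : θ     implies  v ◁ (n,v′) : Tag θ
(Box)    v ◁ v′ : σ_X   implies  v ◁ box(X,σ,n,v′) : σ_Y    (σ callable)
(Reply)  e ◁ e′ : σ_X   implies  e ◁ reply(X,σ,k)[e′] : σ_Y
(Wrap)   e ◁ e′ : τ     implies  e ◁ W_τ[e′] : τ
```

In these rules v and v′ are values, all terms and types are closed, and δ, π, n, k are arbitrary. Their conclusions may be used in any environment.

The relation is reflexive on well-typed terms. The usual substitution lemmas for types and related values hold, since substitution does not affect the extra rules. Also C[e] ◁ C[W_τ[e]] for every well-typed C.

Call a reduction *silent* if it consists of pure and ghost steps.

*Claim 1. If v ◁ v′ : σ_X are values, then send(X,σ,v′) can reduce silently to some (p,w) with v ◁ w : σ_Y.*

Use induction on v. For callable σ apply (Box), and for m^X apply (Tag). For m^Y the hypothesis must come from (Tag), whose premise is the conclusion we need. Otherwise the hypothesis comes from a congruence rule, and we recurse on the components. At ∃α.σ′ with witness θ, choose m not occurring in σ, set δ(m^X) = θ, and repack with witness Tag θ.

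*Claim 2. If v ◁ e′ : θ and v is a value, then e′ can reduce silently to a value related to v at θ.*

Use induction on the derivation, with Claim 1 for (Reply) and (Wrap).

*Claim 3. Let f ◁ f′ : θ₁→θ₂ and v ◁ v′ : θ₁ be values. If f v reduces in one step to b, then f′ v′ can reduce silently to some b′ with b ◁ b′ : θ₂. The same holds for type application.*

Use induction on the derivation for f. The congruence case is substitution. In the (Box) case, Claim 1 carries the argument from Y's view to X's view. Apply the induction hypothesis to the inner function and finish with (Reply). For a type application at θ, choose a fresh m, set δ(m^Y) = θ, and instantiate the inner value at Tag θ.

Now suppose that two heaps are pointwise related, that e ◁ e′, and that e takes a step. We show by induction on the derivation that e′ can take steps that restore the relation, including on heaps and forked threads.

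For (Reply), use the induction hypothesis. For (Wrap), first allocate π and then proceed in the same way. For a congruence rule, use Claim 2 on the operands already evaluated on the left. If the step lies inside an operand, use the induction hypothesis. If it is an application or a type application, use Claim 3. In every other redex, the inspected operands have types that are neither callable nor of the form Tag θ. They therefore have the same head constructor, constant or location on both sides. The right side takes the same step, and the usual type preservation argument relates the results.

Thus every execution of C[e] is simulated by C[W_τ[e]]. By Claim 2, termination is preserved. ∎

Together with (F1), this proves (3) ⇒ (1).

## 6. Trace inclusion implies provability

Assume Tr(e₁) ⊆ Tr(e₂). We prove W_τ[e₁] ≲log e₂ : τ, reasoning inside Iris.

We are given specCtx and j₀ ⤇ K₀[e₂]. Executing `newproph` gives proph(π,l₀). Let **t★** be the longest member of Tr(e₁) whose encoding is a prefix of l₀. It exists because l₀ is finite and the empty play is a trace. By assumption, t★ ∈ Tr(e₂).

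Each later `new` returns a name n with the exclusive *token* ∃l. proph(n,l). Names whose tokens are owned separately are distinct.

### 6.1 The registry

We use an append-only ghost map D, whose entries have persistent witnesses n ↪ d. An entry records the owner and type of a name, or the answering player and answer type of a call. It also records the following data:

- for a value name, two closed values u₁ and u₂;
- for a call name, a *position* (j,K), consisting of a ghost thread and an evaluation context;
- for a type name of O, a persistent relation.

Relations are stored as Iris saved predicates, so D itself contains only their ghost names. Two relations registered under the same name are equal under one ▷.

A value name n with entry (X,σ,u₁,u₂) has three readings:

```
|n|_X = u₁               the left value as its owner sees it
|n|_Y = box(X,σ,n,u₁)    the left value as the other player sees it
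|n|_R = u₂               the right value
```

Extend these readings to patterns componentwise, erasing type names. For O's value names put ρ₁(n) = |n|_P and ρ₂(n) = |n|_R. Extending D never changes an existing reading.

We interpret P's type names by the fixed relations

```
A_m(v₁,v₂) = ∃n u. v₁ = (n,u) ∗ n ↪ (P, m^P, u, v₂)
```

From now on, Δ is a finite map from O's type names to persistent relations. The persistent assertion reg(Δ) says that each m in its domain is registered with relation Δ(m). In ⟦σ⟧_Δ we interpret m^O by Δ(m) and m^P by A_m. This notation presupposes that Δ covers O's type names in σ.

### 6.2 The invariant

The invariant I has its own namespace. It asserts that there are a play t, a list l, a registry D and configurations S₁, S₂ with the following properties. We write γᵢ and hᵢ for the components of Sᵢ.

**(I1) Trace.** Each Sᵢ is reachable from eᵢ with trace t. We have t★ = t·t′ for some t′ that S₂ can perform. The list l₀ is the encoding of t followed by l. The invariant owns proph(π,l) and the tokens of all names introduced in t.

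**(I2) Names.** The invariant owns the authoritative copy of D. Its entries are exactly the declared value names, call names and type names of O, with matching declarations. For each value name n of P,

```
ρ₁(γ₁(n)) = |n|_P    and    ρ₂(γ₂(n)) = |n|_R.
```

**(I3) Heaps.** It owns ℓ ↦ ρ₁(h₁(ℓ)) for each ℓ ∈ dom h₁, and ℓ ↦ₛ ρ₂(h₂(ℓ)) for each ℓ ∈ dom h₂.

**(I4) Left threads.** It owns an authoritative table of the threads of S₁. The exclusive fragment thr(i,M,e) says that thread i has term M and that e = ρ₁M.

**(I5) Right threads.** Each thread i of S₂ is assigned a position (jᵢ,Kᵢ). If i is a call name, this is its registered position. Moreover:

- if the thread has an unblocked term M, the invariant owns jᵢ ⤇ Kᵢ[ρ₂M];
- if the thread is K[k], the registered position of k is (jᵢ, Kᵢ[ρ₂K]).

In the second case the invariant does not own the ghost thread, which has been lent to a callback.

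**(I6) Imported values.** For each value entry (O,σ,u₁,u₂), we have ∃Δ. reg(Δ) ∗ ⟦σ⟧_Δ(u₁,u₂).

Clause (I6) is persistent, and the other clauses are timeless. By (I2), any pattern whose value names are registered satisfies

```
ρ₁(pγ₁) = |p|_P    and    ρ₂(pγ₂) = |p|_R.                (†)
```

We allocate I with t empty and with the initial configurations. We register k₀ at (j₀,K₀), deposit j₀ ⤇ K₀[e₂], and keep thr(k₀,e₁,e₁).

### 6.3 Crossing the boundary

**Lemma 7 (Synchronization).** Suppose I is open around the resolution in `log a`, and S₁ can make the move a. After the resolution, ghost updates can advance S₂ by internal steps to a configuration that can make the move a and then perform the rest of t★. These updates preserve (I2)–(I6).

*Proof.* By (F4), the encoding of t·a is a prefix of l₀. Also t·a ∈ Tr(e₁). By maximality of t★ and injectivity of the encoding, t·a is a prefix of t★. So the run supplied by (I1) begins with finitely many internal steps followed by a.

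Use induction on the number of these steps. Each is taken by an unblocked thread. We own that thread by (I5) and its heap by (I3), so Lemma 4(c) and (F3) let us execute the step. A forked thread is deposited with the empty evaluation context.

An allocation may return ℓ′ where the run planned ℓ. Neither lies in dom h₂, by exclusivity of points-to assertions in the case of ℓ′. By Lemma 4(a), neither occurs in S₂. Swap them throughout the remaining run. This changes neither its length nor its moves, since moves contain no locations. ∎

We treat every `log a` in the same way. We open I, apply Lemma 7, let both configurations make the move, and deposit the tokens of its new names. The tokens show that these names really are new. This restores (I1). The next two lemmas supply the entries for the names in a pattern, and §6.4 handles the threads.

**Lemma 8 (Import).** Assume reg(Δ) and ⟦σ⟧_Δ(x₁,x₂). Then send(O,σ,x₁) safely returns a pair (p,y), where p is an O-pattern at σ and we own the tokens of its new names. When p is logged, these names can be registered so that (I2) and (I6) hold for them, y = |p|_P and x₂ = |p|_R.

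*Proof.* Use induction on the finite value x₁, collecting proposed entries. During the induction we allow Δ to contain unregistered names whose tokens we hold.

- At base types, products and sums, the relation gives the common shape of x₁ and x₂. Recurse on the components.
- At a recursive type both values are folds. The wrapper's unfolding step removes the ▷ from the relation on their contents. Recurse.
- At an existential type the relation supplies a witness R. The generated name m is outside dom Δ, because each name there has its token in I or in our hands. Propose R as the entry for m, extend Δ by m ↦ R, and recurse using (F2).
- At a callable type or at m^O, propose (O,σ,x₁,x₂) for the generated name n. The returned box is |n|_P. Keep the hypothesis ⟦σ⟧_Δ(x₁,x₂).
- At m^P, the relation A_m gives x₁ = (n,u) and n ↪ (P,m^P,u,x₂). By (I2), n is already declared at this type. The wrapper returns the pattern n and the value u = |n|_P.

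Registering the proposed entries gives reg for the extended Δ. The hypotheses we kept then give (I6). ∎

We will prove the following two persistent statements together by Löb induction. Both are universally quantified, and V ranges over open values.

**(A)** If M is unblocked, thr(i,M,e) implies wp e {v. ∃V. thr(i,V,v)}.

**(B)** If σ is callable, n ↪ (P,σ,u₁,u₂) and reg(Δ) imply ⟦σ⟧_Δ(|n|_O, |n|_R).

**Lemma 9 (Export).** Assume (B) and reg(Δ). Suppose we own a thread of S₁ that is ready to emit V at σ, as a call argument or as a result. Then send(P,σ,ρ₁V) safely returns (p,w), where p is a pattern for V and we own the tokens of its new names. When the move is logged, S₂ emits some value V₂ in the same move. The new names can be registered so that (I2) holds and, at the end of `log`, we have ⟦σ⟧_Δ(w, ρ₂V₂).

*Proof.* By Lemma 4(b), V fits σ, and induction on V describes the run of send. In particular, at m^O the value V is a name n, and ρ₁(n) is a pair whose first component is n.

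So S₁ can make the move, and by Lemma 7 so can S₂. We have V = pγ₁′ and V₂ = pγ₂′. Register each new value name n with the values ρ₁(γ₁′(n)) and ρ₂(γ₂′(n)). Then (I2) holds, w = |p|_O and ρ₂V₂ = |p|_R.

We first relate |n|_O to |n|_R for each value name n in p.

- If n is new and callable, use (B). The map Δ covers its type, because P-patterns introduce no type names of O.
- If n is new and has type m^P, its entry proves A_m.
- If n is old and has type m^O, then (I6) relates its values by a relation registered under m. This relation agrees with Δ(m). Opening I costs one ▷ and agreement costs another. The two idle steps of `log` remove both.

Induction on p now gives ⟦σ⟧_Δ(|p|_O, |p|_R). At pack(m,p′), choose the witness A_m and use (F2). At `fold`, introduce a ▷. ∎

**Lemma 10 (Answering a call).** Assume (A), (B), reg(Δ) and thr(k,M,e) with M unblocked. Let k be registered with answer type σ and position (j,K). Then

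```
wp reply(P,σ,k)[e] {w. ∃w₂. j ⤇ K[w₂] ∗ ⟦σ⟧_Δ(w,w₂)}
```

*Proof.* Use (A) to evaluate e, and Lemma 9 for the move ret(k,p). Just before this move, thread k of S₂ is the value V₂. By (I5), the invariant owns j ⤇ K[ρ₂V₂]. The move removes thread k from both configurations. So we delete our table entry and take this resource out of I. Choose w₂ = ρ₂V₂. ∎

### 6.4 The Löb induction

Assume (A) and (B) under ▷. In each case below, the left program takes a step before either is used.

**Proof of (B).** Let σ = σ₁→σ₂. We are given ⟦σ₁⟧_Δ(x₁,x₂) and j ⤇ K[u₂ x₂], and must verify box(P,σ,n,u₁) x₁.

Take the β-step and apply Lemma 8 to obtain (p,y). The wrapper generates k and logs call(k,n,p). This is a legal O-move, so S₁ can make it and Lemma 7 applies. Each Sᵢ gains a thread k with term Mᵢ = γᵢ(n)(pγᵢ). By (I2) and (†),

```
ρ₁M₁ = u₁ y    and    ρ₂M₂ = u₂ x₂.
```

Register k at (j,K), and deposit j ⤇ K[u₂ x₂] to restore (I5). Extend the table and keep thr(k, M₁, u₁ y). The remaining code is reply(P,σ₂,k)[u₁ y], and Lemma 10 gives the required postcondition.

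Now let σ = ∀α.σ′. We are given a relation R and j ⤇ K[u₂⟨⟩]. When inst(k,n,m) is logged, register m with R. Its token shows that m ∉ dom Δ. Treat the new threads as above, and apply Lemma 10 at σ′[m^O/α] with Δ extended by m ↦ R. By (F2), this is the required postcondition.

**Proof of (A).** Open I, classify M by Lemma 4(a), and close I.

*Value.* The postcondition holds.

*Redex K[r].* Use the bind rule on ρ₁K. By Lemma 4(c), the physical step of ρ₁r corresponds to an internal step of S₁.

A heap operation is atomic, so we execute it with I open, using (I3). A newly allocated location lies outside dom h₁ by exclusivity, so S₁ may choose the same one. A pure step or a fork does not depend on the heap, so we execute it with I closed and record it immediately afterwards.

In each case we update S₁ and the table. We then apply the induction hypothesis (A) to the continuing thread and to any forked thread.

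*Call K[n V].* Let n have entry (O, σ₁→σ₂, u₁, u₂). While I is open, copy from (I6) some Δ with reg(Δ) and ⟦σ₁→σ₂⟧_Δ(u₁,u₂), under a ▷. Use the bind rule on ρ₁K. The β-step into the box ρ₁(n) removes the ▷.

Apply Lemma 9 to V and the move call(k,n,p), obtaining a value y for the callback. Our thread of S₁ becomes K[k], and we keep its table fragment. In S₂, some thread i′ changes from K′[n V₂] to K′[k]. Let (j,K″) be the position of i′, and put L = K″[ρ₂K′]. Register k at (j,L). Since i′ is now blocked, (I5) lets us withdraw its ghost thread. After the log we have

```
j ⤇ L[u₂ (ρ₂V₂)]    and    ⟦σ₁⟧_Δ(y, ρ₂V₂).
```

With I closed, apply ⟦σ₁→σ₂⟧_Δ(u₁,u₂). This verifies the call u₁ y. If the call returns z₁, we obtain some z₂ with

```
j ⤇ L[z₂]    and    ⟦σ₂⟧_Δ(z₁,z₂).
```

Apply Lemma 8 to z₁, obtaining a pattern q with z₂ = |q|_R. The wrapper logs ret(k,q). Our table fragment shows that k is still pending, so this O-move is legal and Lemma 7 applies.

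The thread of S₂ blocked on k resumes with qγ₂. By (I5), the entry of k and (†), the resource now required for it is j ⤇ L[|q|_R]. We hold exactly this resource, and we deposit it.

Our thread of S₁ becomes K[qγ₁]. The wrapper returns |q|_P, so by (†) the remaining physical expression is ρ₁(K[qγ₁]). Apply the induction hypothesis (A).

*Call K[n⟨⟩].* Let n have entry (O, ∀α.σ′, u₁, u₂). The wrapper generates m and k and logs inst(k,n,m). As in the previous case, apply Lemma 7, register k and withdraw j ⤇ L[u₂⟨⟩]. Instantiate ⟦∀α.σ′⟧_Δ(u₁,u₂) at A_m. By (F2), the results are related at σ′[m^P/α]. Handle the return exactly as before.

This completes the induction.

**Proof of Theorem 1.** Apply Lemma 10 to thr(k₀,e₁,e₁), with Δ empty. Its conclusion is the postcondition required for W_τ[e₁] ≲log e₂ : τ. This proves (2) ⇒ (3), and §§4–5 gave the other two implications.

Taking e₁ = e₂ = e and using (F1) gives W_τ[e] ≲ctx e. Lemma 6 gives the converse. ∎

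## 7. Two steps suffice

**Proof of Theorem 2.** The "if" direction follows from (F1) and transitivity of ≲ctx. For the other direction, by Theorem 1 it suffices to prove e₁ ≲log W_τ[e₁] : τ.

For a relation R, put

```
(Tag R)(v₁,v₂) = ∃n w. v₂ = (n,w) ∗ R(v₁,w)
```

Let σ be a type without `ref` or μ. Assign to each of its free variables α a relation R_α and a type name. These names need not be distinct. Let σ̂ be σ with the names substituted. Define Δ_X(α) to be R_α if X owns the name of α, and Tag R_α otherwise.

*Claim.* Given specCtx and ⟦σ⟧_{Δ_X}(v₁,v₂), a ghost update takes j ⤇ K[send(X,σ̂,v₂)] to j ⤇ K[(p,w)], for some p and w with ⟦σ⟧_{Δ_Y}(v₁,w).

We use structural induction on σ, for both players at once. Wrapper code, including its ghost instructions, is executed by (F3).

- Base types are immediate, and products and sums are componentwise.
- At a variable, send adds or removes exactly the tag by which Δ_X and Δ_Y differ.
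- At ∃α.σ′ with witness R, assign to α the relation R and the generated name, which X owns. Recurse, and use Tag R as the new witness.
- At σ₁→σ₂, send returns a box. Given arguments related under Δ_Y, run the box on the right. The induction hypothesis for Y and σ₁ gives arguments related under Δ_X. Apply the relation between v₁ and v₂, with the right evaluation context extended by the reply frame. In the postcondition, use the induction hypothesis for X and σ₂.
- At ∀α.σ′, send again returns a box. Given R, run the box until it calls v₂⟨⟩. Assign to α the relation R and the generated name, which Y owns. Instantiate the relation between v₁ and v₂ at Tag R. In the postcondition, use the induction hypothesis for X and σ′.

To finish, allocate π on the right. Apply e₁ ≲log e₁ : τ under the frame reply(P,τ,k₀), and use the claim in the postcondition. ∎

This proof excludes recursive types because steps on the right cannot remove the ▷ in their interpretation. Theorem 1 covers them because its wrapper runs on the left.

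## 8. Limits

We use the two ingredients of the Iris adequacy proof [10, 11].

1. Fix a list κ of future resolutions. Suppose we own the state interpretation for κ and a weakest precondition for each thread. Then we can follow any finite execution whose resolutions form a prefix of κ. We obtain the same resources for the final configuration, under a number of update and later modalities bounded in terms of the execution's length.
2. A pure proposition derived under finitely many such modalities is true.

We also allocate specCtx ourselves, so we know its initial configuration.

**Proof of Theorem 3(a).** We use a version of the familiar example of late and early choice [6, 19]:

```
coin  = let x = ref 1 in fork {x ← 2}; !x
late  = let r = ref 0 in λ_. CAS(r, 0, coin); !r
early = let b = coin in λ_. b
```

In any trace of `late`, all completed calls return the same member of {1,2}. Every such trace is a trace of `early`. So late ≲ctx early by Theorem 1.

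Suppose late ≲log early. Take κ empty, and start the ghost program as

```
let f = early in let y = f () in (f,y)
```

Every value that its main thread can reach has the form (λ_.b, b).

Follow the execution of `late` to its value v₁. We obtain v₂ with ⟦unit→int⟧(v₁,v₂), and we advance the ghost thread to `let y = v₂ () in (v₂,y)`.

Now choose c ∈ {1,2} with v₂ ≠ λ_.c. The function relation gives a weakest precondition for v₁ (). The cell r still holds 0, so this call has an execution returning c. That execution resolves no prophecy, so we may follow it whichever c was chosen.

The postcondition lets the ghost thread reach (v₂,c). This contradicts the reachability invariant in specCtx. The executions for the two values of c have a common length bound, so the contradiction holds outside the logic.

Non-transitivity now follows from Theorem 2. ∎

**Proof of Theorem 3(b).** The logic can inspect two shared cells at one instant, whereas a context cannot. Atomic snapshots play a similar role in full abstraction for shared-variable languages [2, 17]. Define

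```
both    = let x = ref true in let y = ref true in (x,y)
flicker = let x = ref false in let y = ref false in
          fork {loop (x ← true; x ← false; y ← true; y ← false)};
          (x,y)
```

First, both ≲ctx flicker. Simulate an execution of C[both] by one of C[flicker], using the same locations. Let the contents of the cells created by the hole differ between the two executions. Just before a load or CAS on such a cell, run its background thread until that thread writes the value the cell has in the original execution. Every operation of the context then has the same result.

For a program e, let Snap(e) be the set of Boolean pairs (b,b′) such that e, run alone, can reach a configuration whose main thread is a pair of locations holding b and b′. We claim that e ≲log e′ at ref bool × ref bool implies

> Snap(e) ⊆ Snap(e′), and Snap(e) ≠ ∅ if e⇓.

To see this, start the ghost program as e′. Follow any execution of e to a configuration whose main thread is a value. The postcondition gives two related pairs of locations. Open the invariant of specCtx, and then each of the two reference invariants in turn. Their contents are timeless. They show that the physical cells hold Booleans, and that the corresponding cells hold the same Booleans in a single reachable configuration of e′. This proves the claim.

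Now Snap(both) = {(true,true)}, while (true,true) ∉ Snap(flicker). So no chain of ≲log steps leads from `both` to `flicker`.

Finally, suppose a wrapper satisfied Theorem 1 at this type. Then e = W[both] would satisfy e⇓, e ≲log both and e ≲log flicker. The nonempty set Snap(e) would be contained in two disjoint sets, which is impossible. ∎
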